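\documentclass[letterpaper, DIV=11]{scrartcl}

\usepackage{amssymb, amsthm, mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PAR}{\mathrm{PAR}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\REM}{\mathrm{REM}}

\begin{document}
\title{\raggedright Phase Diagram of the Quantum\\ $p$-Spin Glass at Large Finite $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
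\maketitle

\minisec{Abstract}
We determine the free energy of the $p$-spin glass in a transversal field on any compact set of positive temperatures and fields, for all sufficiently large finite $p$, even or odd. It is the maximum of a paramagnetic branch and a classical branch with at most one step of replica symmetry breaking. This extends Goldschmidt's formula from $p=\infty$ to finite $p$ and proves the conjectured $1/p$ corrections in all three phases. We locate the first-order and the freezing transition, and show that the former persists down to zero temperature but not up to infinite temperature. The proof combines a reduction to a scalar spin glass with an entropy estimate which separates the two branches in the path integral.
\bigskip

\section{Introduction}

Spin glasses with $p$-body interactions in a transversal magnetic field are among the simplest quantum models of glassy matter. They are also benchmarks for quantum annealing, whose performance is limited by first-order transitions \cite{JKKM}. Their phase diagram has been described by replica calculations around the solvable case $p=\infty$ \cite{Gold,DT,CLRW}.

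For an integer $p\geq2$ and independent standard normal couplings, the classical energy on $\mathcal{Q}_N=\{-1,1\}^N$ is
\begin{equation}\label{eq:U}
U(\sigma):=N^{\frac{1-p}{2}}\sum_{j_1,\dots,j_p=1}^N g_{j_1\dots j_p}\sigma_{j_1}\cdots\sigma_{j_p},\qquad
\E[U(\sigma)U(\sigma')]=N\xi\Big(\frac{\sigma\cdot\sigma'}{N}\Big),
\end{equation}
with $\xi(u):=u^p$. We use the same formula on $[-1,1]^N$. Let $F_j$ flip the $j$th spin and let $(T\psi)(\sigma):=-\sum_j\psi(F_j\sigma)$ on $\ell^2(\mathcal{Q}_N)$. The Hamiltonian, partition function and pressure are
$$
H:=\Gamma T+U,\qquad Z_N:=2^{-N}\tr e^{-\beta H},\qquad \Phi_N(\beta,\Gamma):=N^{-1}\ln Z_N .
$$
The case $p=\infty$, in which the energies are independent, is the quantum random energy model (QREM). For it, Manai and Warzel \cite{MW20} proved Goldschmidt's prediction \cite{Gold} that $\Phi_N$ converges to
\begin{equation}\label{eq:QREM}
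\Phi_\infty:=\max\{\Phi^{\REM}(\beta),\ln\cosh(\beta\Gamma)\},\qquad
\Phi^{\REM}(\beta):=\begin{cases}\beta^2/2,&\beta\leq\beta_c,\\ \beta\beta_c-\ln2,&\beta>\beta_c,\end{cases}
\end{equation}
where $\beta_c=\sqrt{2\ln2}$. The two terms cross at a field $\Gamma_c(\beta)\in[1,\beta_c]$, which tends to $\Gamma_c(\infty):=\beta_c$ as $\beta\to\infty$. The leading finite-size corrections were found in \cite{MW23}.

The phase structure at finite $p$, raised as a problem in \cite{MW20}, has remained open. Formula \eqref{eq:QREM} is the limit of the pressure if $p\to\infty$ together with $N$ \cite{MW21}. Kouraich, Manai and Warzel \cite{KMW} proved the same if $p\to\infty$ after $N\to\infty$, and stated the $1/p$ corrections predicted in \cite{DT,CLRW} as a conjecture. For even $p$, the pressure is given by an infinite-dimensional Parisi formula \cite{AB,MW25}. Glassy order persists in weak fields \cite{LMRW}, and paramagnetic regimes are known for $p=2$ \cite{LRRS,MW26a,MW26b}. None of these results yields a first-order transition or the $1/p$ corrections.

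\subsection{Main result}

The pressure will be expressed through a single quantum spin. Put $b:=\beta\Gamma$, and let $\TT=\mathbb{R}/\mathbb{Z}$ with distance $d$. A path is a right-continuous step function $\tau:\TT\to\{-1,1\}$. It has an even number $n=n(\tau)$ of jumps and the mean $\bar\tau:=\int\tau(t)dt$. The measure $\nu=\nu_b$ gives weight $\frac12$ to each value of $\tau(0)$ and weight $b^n dt_1\cdots dt_n$ to the ordered jump times. It is invariant under rotations of $\TT$ and under $\tau\mapsto-\tau$, and has mass $\cosh b$. Under $\hat\nu:=\nu/\cosh b$, the mean of $(\tau\otimes\tau)(t,t'):=\tau(t)\tau(t')$ is
$$
Q_0(t,t')=\frac{\cosh\big(b(1-2d(t,t'))\big)}{\cosh b}.
$$
Kernels are symmetric measurable functions on $\TT^2$, and $\iint$ is the integral over $\TT^2$. Let $\theta(u):=u\xi'(u)-\xi(u)$. For a kernel $|Q|\leq1$, $q\in[0,1]$ and $m\in(0,1]$ we set $y:=\beta^2\xi'(q)$ and
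\begin{align}
\Xi(x)&:=\int\exp\Big(x\bar\tau+\frac{\beta^2}{2}\iint\big(\xi'(Q)-\xi'(q)\big)\,\tau\otimes\tau\Big)\nu(d\tau),\label{eq:Xi}\\
\cP(Q,q,m)&:=\frac1m\ln\E\big[\Xi(\sqrt y z)^m\big]-\frac{\beta^2}{2}\iint\theta(Q)+\frac{\beta^2}{2}(1-m)\theta(q),\label{eq:P}
\end{align}
with $z$ standard normal. We write $\langle\cdot\rangle_x$ for the normalized average in \eqref{eq:Xi}, and $\E'$ for the average over $x=\sqrt yz$ with weight proportional to $\Xi(x)^m$. The functional $\cP$ is stationary in $(Q,q)$ at solutions of
\begin{equation}\label{eq:SC}
Q=\E'\langle\tau\otimes\tau\rangle_x,\qquad q=\E'\langle\bar\tau\rangle_x^2 .
\end{equation}

\begin{theorem}\label{thm:main}
For every $K\geq2$ there are $\eta>0$ and $p_0$ such that the following holds for all $p\geq p_0$ and $(\beta,\Gamma)\in[K^{-1},K]^2$.
\begin{enumerate}
\item For $m=1$ and $q=0$, \eqref{eq:SC} has exactly one solution $Q^{\PAR}$ with $|Q^{\PAR}-Q_0|\leq\eta\, d$.
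\item For each $m\in[K^{-1},1]$, \eqref{eq:SC} has exactly one solution $(Q_m,q_m)$ with values in $[1-\eta/p,1]$.
\item With $\Phi_p^{\PAR}:=\cP(Q^{\PAR},0,1)$ and $\Phi_p^{\CL}:=\min_{m\in[K^{-1},1]}\cP(Q_m,q_m,m)$, almost surely
$$
\lim_{N\to\infty}\Phi_N(\beta,\Gamma)=\Phi_p:=\max\big\{\Phi_p^{\CL},\Phi_p^{\PAR}\big\}.
$$
\end{enumerate}
\end{theorem}

The formula determines the phase diagram.

\begin{theorem}\label{thm:phase}
In the setting of Theorem~\ref{thm:main}, with error terms uniform on $[K^{-1},K]^2$:
\begin{enumerate}
\item The two branches have the expansions
\begin{align}
\Phi_p^{\PAR}&=\ln\cosh(\beta\Gamma)+\frac1p\,\frac{\beta}{2\Gamma\tanh(\beta\Gamma)}+O(p^{-2}),\label{eq:expPAR}\\
\Phi_p^{\CL}&=\Phi^{\REM}(\beta)+\frac1p\,\frac{\Gamma^2}{2}\max\Big\{1,\frac{\beta}{\beta_c}\Big\}+O(p^{-2}).\label{eq:expCL}
\end{align}
\item For each $\beta$ they cross at exactly one field $\Gamma_p(\beta)=\Gamma_c(\beta)+O(p^{-1})$. There the transversal magnetization $\beta^{-1}\partial_\Gamma\Phi_p$ jumps from $O(p^{-1})$ to $\tanh(\beta\Gamma_c)+O(p^{-1})$.
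\item The minimizing $m$ is unique. It is smaller than one if and only if $\beta$ exceeds a threshold
$$
\beta_p(\Gamma)=\beta_c+\frac{\Gamma^2}{2\beta_c\,p}+O(p^{-2}).
$$
At this threshold $\Phi_p^{\CL}$ is $C^1$, and $\partial_\beta^2\Phi_p^{\CL}$ jumps by $-1+O(p^{-1})$.
\item Off the lines $\{\Gamma=\Gamma_p(\beta)\}$ and $\{\beta=\beta_p(\Gamma),\,\Gamma<\Gamma_p(\beta)\}$, $\Phi_p$ is real analytic.
\end{enumerate}
\end{theorem}

Some remarks on these statements:
\begin{enumerate}
\item The expansions \eqref{eq:expPAR}--\eqref{eq:expCL} prove the conjecture in \cite{KMW} in all three phases. That paper allows covariances $Nc_{p,N}$ with $c_{p,N}\to\xi$ uniformly. By Gaussian interpolation this changes $\E\Phi_N$ by at most $\beta^2\|c_{p,N}-\xi\|_\infty$, so such models are covered.
\item In contrast to the QREM, the freezing line depends on the field, which lowers the freezing temperature.
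\item Both solutions of \eqref{eq:SC} are fixed points of contractions with ratio $O(p^{-1})$ and can be computed by iteration. No static approximation is made.
\end{enumerate}

The last result concerns the ends of the temperature range. Let $f_N:=\Phi_N/\beta$ for $\beta<\infty$ and $f_N:=-N^{-1}\inf\operatorname{spec}H$ for $\beta=\infty$. A \emph{limit function} is a pointwise limit $f$ of the convex, $1$-Lipschitz functions $\Gamma\mapsto\E f_N$ along a subsequence.

\begin{theorem}\label{thm:ends}
\begin{enumerate}
\item Let $K\geq2$ and $\delta>0$. For $p\geq p_1(K,\delta)$ and all $\beta\in[K^{-1},\infty]$, every limit function has a point $\Gamma_*$ with $|\Gamma_*-\Gamma_c(\beta)|\leq\delta$ at which its left derivative is at most $\delta$ and its right derivative is at least $\tanh(\beta\Gamma_*)-\delta$.
\item At $\beta=\infty$ and fixed $\Gamma>0$, all limit functions satisfy, as $p\to\infty$,
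$$
f(\Gamma)=\begin{cases}\beta_c+\Gamma^2/(2\beta_cp)+O(p^{-2}),&\Gamma<\beta_c,\\ \Gamma+1/(2\Gamma p)+o(p^{-1}),&\Gamma>\beta_c.\end{cases}
$$
\item If $p\geq2$ and $0<\beta\leq1/(2p)$, then $\Phi_N$ converges almost surely to a real analytic function of $\Gamma\in(0,\infty)$.
\end{enumerate}
\end{theorem}

\subsection{Comments and open problems}

\begin{enumerate}
\item By Theorem~\ref{thm:ends}, the first-order line does not reach infinite temperature, unlike in the QREM. So $p_0$ must depend on $K$. This agrees with the critical endpoint predicted in \cite{DT}, which we do not locate. Our $p_0$ comes from a compactness argument and is not explicit.
\item The exact formula is not proved uniformly as $\beta\to\infty$. In weak fields it should not be expected there, because of the Gardner transition of the classical model. See \cite{Tal00,Zhou} for the classical low-temperature phase.
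\item The pair $(m,q_m)$ describes the Parisi measure $m\delta_0+(1-m)\delta_{q_m}$ of an effective scalar model (Lemma~\ref{lem:1rsb}). We do not study the law of the replica overlap. A reduction to scalar order parameters for rotation-invariant self-overlaps appears in \cite{MW25,MW26a}. Our reduction is obtained differently and includes odd $p$.
\end{enumerate}

\section{Proof}

We first construct the two branches and then prove matching lower and upper bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Items 1 and 2 are contained in Lemmas~\ref{lem:par} and~\ref{lem:cl}. Lemmas~\ref{lem:lbpar} and~\ref{lem:lbcl} and Corollary~\ref{cor:up} show that $\Phi_N\to\Phi_p$ in probability. Since $\Phi_N$ is $\beta/\sqrt N$-Lipschitz in the couplings, Gaussian concentration and the Borel--Cantelli lemma give almost sure convergence.
\end{proof}

In this section $p$ is large, and the positive constants $c,C$ depend only on $K$. Constants $c_p,C_p$ may depend on $p$, but not on $N$. ``With high probability'' refers to $N\to\infty$.

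The Dyson expansion in $\Gamma T$ gives the standard representation (see e.g.\ \cite{LRRS})
$$
Z_N=\int e^{X(\omega)}\nu^N(d\omega),\qquad X(\omega):=-\beta\int_\TT U(\omega(t))\,dt,\qquad \omega=(\omega_1,\dots,\omega_N).
$$
With $v(Q):=\iint\xi(Q)$ and $R_{\omega,\omega'}:=N^{-1}\sum_j\omega_j\otimes\omega_j'$ we have $\Cov(X(\omega),X(\omega'))=N\beta^2v(R_{\omega,\omega'})$. The self-overlap is $Q_\omega:=R_{\omega,\omega}$. For a probability measure $\mu$ on single paths, let $Q_\mu:=\mu(\tau\otimes\tau)$ and
$$
I(\mu):=\int\ln\frac{d\mu}{d\nu}\,d\mu=\sup_F\big[\mu(F)-\ln\nu(e^F)\big],\qquad \cA(\mu):=-I(\mu)+\frac{\beta^2}{2}v(Q_\mu).
$$
The bound $I(\mu)\geq\mu(F)-\ln\nu(e^F)$ will be called the entropy inequality. For $\eta\leq\frac12$,
\begin{equation}\label{eq:tangent}
\xi(r)\geq\xi'(u)r-\theta(u)\qquad\text{for all } r\in[-1,1],\ u\in[1-\eta/p,1].
\end{equation}
For $r\geq0$ this is convexity. For $r<0$ the right side is at most $-(p-1)u^p\leq-1$. In particular, \eqref{eq:tangent} holds for odd $p$.

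\subsection{The two branches}

\begin{lemma}\label{lem:par}
Item 1 of Theorem~\ref{thm:main} holds for small $\eta$. The function $\Phi_p^{\PAR}$ is real analytic and satisfies \eqref{eq:expPAR} and $\partial_\Gamma\Phi_p^{\PAR}=\beta\tanh b+O(p^{-1})$. Moreover $v(Q^{\PAR})\leq C/p$, and there is $\epsilon=\epsilon(K)>0$ such that
\begin{equation}\label{eq:parmax}
\cA(\mu)\leq\Phi_p^{\PAR}\qquad\text{whenever } v(Q_\mu)\leq\epsilon .
\end{equation}
\end{lemma}

\begin{proof}
Let $A_Q(\tau):=\frac{\beta^2}{2}\iint\xi'(Q)(\tau\otimes\tau-1)$. Let $\mu_Q$ be the probability measure proportional to $e^{A_Q}\nu$, and $\cM(Q)$ its kernel. The equation to be solved is $Q=\cM(Q)$. Put $\|Q\|_*:=\sup|Q|/d$. By convexity, $0<Q_0\leq1-2c_1d$ with $c_1=c_1(K)>0$.

Suppose that $|Q|,|Q'|\leq1-c\,d$. The set $\{t:\tau(t)\neq\tau(t+u)\}$ has measure at most $n|u|$. Hence
$$
|A_Q|\leq Cn\int_0^\infty p\,e^{-cpu/2}u\,du\leq\frac{Cn}{p},\qquad |A_Q-A_{Q'}|\leq\frac{Cn}{p}\|Q-Q'\|_*,
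$$
where the second bound has $p^2u^2$ in place of $pu$ in the integral. Since $\int1[\tau(t)\neq\tau(t')]e^{2n}d\nu\leq Cd(t,t')$, linear interpolation between the exponents gives
\begin{equation}\label{eq:contr}
\|\cM(Q)-Q_0\|_*\leq C/p,\qquad\|\cM(Q)-\cM(Q')\|_*\leq (C/p)\|Q-Q'\|_* .
\end{equation}
For $\eta\leq c_1$, $\cM$ is thus a contraction of $\{\|Q-Q_0\|_*\leq\eta\}$. This proves item 1. The fixed point $Q=Q^{\PAR}$ is analytic in $(\beta,\Gamma)$ by the analytic implicit function theorem.

At a fixed point, $\cP(Q,0,1)=\cA(\mu_Q)$. The bound on $A_Q$ gives $I(\mu_Q)=-\ln\cosh b+O(p^{-2})$, and \eqref{eq:contr} gives $v(Q)=v(Q_0)+O(p^{-2})$. From $Q_0=1-2db\tanh b+O(d^2)$ we get $v(Q_0)=(pb\tanh b)^{-1}+O(p^{-2})$. This proves \eqref{eq:expPAR}. By stationarity, $\partial_\Gamma\Phi_p^{\PAR}=\mu_Q(n)/\Gamma=\beta\tanh b+O(p^{-1})$.

It remains to prove \eqref{eq:parmax}. The level sets of $I$ are weakly compact, so $\cA$ has a maximizer $\mu$ on $\{v(Q_\mu)\leq\epsilon\}$. Write $Q=Q_\mu$, and let $\hat I:=I(\mu)+\ln\cosh b$ be the entropy relative to $\hat\nu$. Comparison with $\hat\nu$ gives
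\begin{equation}\label{eq:Ihat}
\hat I\leq\beta^2v(Q)/2\leq K^2\epsilon/2 .
\end{equation}
Let $B$ be the set of $t$ such that $1-Q(t,t')<c_1d(t,t')$ for some $t'$. By the Vitali covering lemma, there are finitely many disjoint shortest arcs joining such pairs, of total length $L\geq|B|/6$. Let $F(\tau)$ count those arcs at whose ends $\tau$ differs. Then $\mu(F)\leq c_1L/2$ and $\hat\nu(F)\geq c_1L$. Also $\hat\nu(F^2)\leq CL$, because $F$ is at most the number of jumps in the arcs. The entropy inequality for $-\lambda F$, with a small constant $\lambda>0$, yields
$$
\hat I\geq\lambda\big(\hat\nu(F)-\mu(F)\big)-\tfrac12\lambda^2\hat\nu(F^2)\geq c|B| .
$$
Outside $B\times B$ we have $Q\leq1-c_1d$. For small $\epsilon$, Pinsker's inequality gives $Q\geq Q_0-(2\hat I)^{1/2}\geq-\frac12$ everywhere. Therefore
$$
v(Q)\leq\iint|Q|^{p-1}\leq C/p+C\hat I^2 .
$$
Together with \eqref{eq:Ihat}, this shows for small $\epsilon$ that $v(Q)\leq C/p$, $\hat I\leq C/p$ and $\iint|\xi'(Q)|\leq C$.

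In particular the constraint is inactive. Varying $\mu$ along convex combinations shows that it maximizes $\mu'\mapsto-I(\mu')+\frac{\beta^2}{2}\iint\xi'(Q)Q_{\mu'}$, so $\mu=\mu_Q$. As $A_Q$ is bounded, $\mu\geq c\hat\nu$. Thus $1\pm Q\geq c(1\pm Q_0)$, and $|Q|\leq1-c'd$ with $c'=c'(K)>0$. Now \eqref{eq:contr} applies and identifies $Q$ with $Q^{\PAR}$.
\end{proof}

For the second branch, let $D(\tau)\subset\TT$ be the set on which $\tau$ takes its minority sign, and let $\ell:=|D|=(1-|\bar\tau|)/2$.

\begin{lemma}\label{lem:cl}
Item 2 of Theorem~\ref{thm:main} holds for small $\eta$. The kernel $Q_m$ is rotation invariant, $1-Q_m$ and $1-q_m$ are $O(p^{-2})$, and $\E'\langle\ell^2\rangle_x\leq Cp^{-3}$. The function $\varphi:=\cP(Q_m,q_m,m)$ of $(m,\beta,\Gamma)$ is real analytic, and
\begin{equation}\label{eq:phi}
\varphi=\frac{m\beta^2}{2}+\frac1m\Big(\ln2+\frac{\Gamma^2}{2p}\Big)-\ln2+O(p^{-2})\qquad\text{in } C^2 .
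\end{equation}
Finally,
\begin{equation}\label{eq:clmax}
\cP(Q,q_m,m)\leq\varphi(m)\qquad\text{for all kernels } 1-\eta/p\leq Q\leq1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: A shift of the field.} Let $Q,q$ have values in $[1-\eta/p,1]$. Then $k:=\xi'(Q)-\xi'(q)$ obeys $|k|\leq\eta p$, and $\beta^2p/2\leq y\leq\beta^2p$. The function $a(\tau):=\frac{\beta^2}{2}\iint k\,(\tau\otimes\tau-1)$ satisfies $|a|\leq2\beta^2\|k\|_\infty\ell$. Set
$$
\Theta(x):=\int\frac{\cosh(x\bar\tau)}{\cosh x}e^{a}d\nu\geq1,\qquad J(x):=\frac{(2\cosh x)^m}{2\cosh(mx)}\Theta(x)^m .
$$
Then $\Xi(x)^m$ is a constant multiple of $\cosh(mx)J(x)$. By a Gaussian shift, $\E'[G]=\E[JG]/\E[J]$ for even functions $G$, where on the right $x=my+\sqrt yz$. With $h:=\xi'-\theta$, the same shift gives
\begin{equation}\label{eq:Pshift}
\cP=\Big(\frac1m-1\Big)\ln2+\frac{\beta^2}{2}\Big(\iint h(Q)-(1-m)h(q)\Big)+\frac1m\ln\E[J].
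\end{equation}
Note that $h(1)=1$ and $h'(u)=\xi''(u)(1-u)$.

On paths with $2r$ jumps, the length of $\{\tau=-1\}$ has a Beta$(r,r)$ law. So on these paths $\ell\in(0,\frac12)$ has the $\nu$-density $b^{2r}(\ell(1-\ell))^{r-1}/(r!(r-1)!)$. For fixed $i,j\geq0$ this implies
\begin{equation}\label{eq:mom}
\int_{n>0}\ell^i(p\ell+n)^je^{-cp\ell}d\nu=O(p^{-1-i}),
\end{equation}
with an additional factor $p^{-1}$ if the integral is restricted to $n\geq4$. By rotation invariance, a factor $\ell$ in \eqref{eq:mom} may be replaced by $1[t\in D]$.

\emph{Step 2: The fixed point.} We use the variable $w:=p^2(1-Q,1-q)$ with the supremum norm. All derivatives below are of order at most two in $(w,m,\beta,\Gamma)$ and are taken at fixed $z$. Call $z$ typical if $|z|\leq m\sqrt y/2$. Atypical $z$ have probability at most $2e^{-cp}$. The functions $J$, $J\langle\tau\otimes\tau\rangle_x$, $J\langle\bar\tau\rangle_x^2$ and their derivatives are bounded by $Ce^{C\eta p}(p+|z|)^C$. These constants do not depend on $\eta\leq\frac12$. We fix $\eta$ so small that atypical $z$ contribute exponentially small terms.

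For typical $z$ we have $cp\leq x\leq Cp$ and, if $\eta$ is small, $|a|\leq x\ell$. Up to errors which are exponentially small along with their derivatives, $J=\Theta^m$, and a path enters $\Theta$ with the weight $\exp(n\ln b-2x\ell+a)$ relative to $\nu_1$. The derivatives of this exponent are $O(p\ell+n)$, and they are $O(\ell)$ if they involve $w$. The constant paths contribute exactly $1$ to $\Theta$. They do not contribute to $1-|\bar\tau|=2\ell$ or to $1-\tau(t)\tau(t')\leq2\cdot1[t\in D]+2\cdot1[t'\in D]$. Hence \eqref{eq:mom} gives
$$
J-1=O(p^{-1}),\qquad1-\langle\tau\otimes\tau\rangle_x=O(p^{-2}),\qquad1-\langle\bar\tau\rangle_x^2=O(p^{-2}).
$$
The same bounds hold for the derivatives, with an additional factor $p^{-1}$ for those involving $w$. In the same way,
\begin{equation}\label{eq:l2}
\E'\big\langle\ell\,1[t\in D]\big\rangle_x\leq Cp^{-3}\qquad\text{for all }t,
\end{equation}
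which integrates to the bound on $\E'\langle\ell^2\rangle_x$.

In the variable $w$, the right side of \eqref{eq:SC} therefore maps $\{0\leq w\leq\eta p\}$ into $\{0\leq w\leq C\}$. It is bounded in $C^2$, and its $w$-derivative is $O(p^{-1})$. So it has a unique fixed point, which is bounded in $C^2$ as a function of $(m,\beta,\Gamma)$. Uniqueness implies rotation invariance.

For fixed $p$, the moment $\langle e^n\rangle_x$ is bounded uniformly in $x\in\mathbb{R}$. A small complex change of $(\beta^2k,b)$ thus changes $\Xi(x)$ by a factor uniformly close to one. Writing $\E$ as an integral over real $x$, we see that \eqref{eq:P} and \eqref{eq:SC} are analytic in all variables. Hence so is $\varphi$.

\emph{Step 3: The expansion.} At the fixed point, $k=O(1)$, $y=\beta^2p+O(1)$, and $h(Q_m),h(q_m)=1+O(p^{-2})$, all in $C^2$. For typical $z$, \eqref{eq:mom} shows that dropping $a$ and the paths with $n\geq4$ changes $\Theta$ by $O(p^{-2})$. The paths with $n=2$ then contribute $b^2/(2x)$, up to an exponentially small term. Thus, including derivatives,
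$$
J=1+\frac{mb^2}{2x}+O(p^{-2})=1+\frac{b^2}{2y}-\frac{b^2z}{2my^{3/2}}+O\big((1+z^2)p^{-2}\big).
$$
The odd term averages to zero. So $\E J=1+\Gamma^2/(2p)+O(p^{-2})$ in $C^2$, and \eqref{eq:Pshift} gives \eqref{eq:phi}.

\emph{Step 4: Concavity.} Fix $q=q_m$ and regard $\cP$ as a function of $\kappa=\xi'(Q)$, which ranges over a convex set. As a function of $\xi'(u)$, $\theta(u)$ has first derivative $u$ and second derivative $1/\xi''(u)\geq p^{-2}$. The gradient of $\cP$ is $\frac{\beta^2}{2}(\E'\langle\tau\otimes\tau\rangle_x-Q)$, which vanishes at $Q_m$.

For a direction $\kappa_1$, put $V:=\frac{\beta^2}{2}\iint\kappa_1(\tau\otimes\tau-1)$. The second derivative of the first term in \eqref{eq:P} is
$$
\E'\big[\langle V^2\rangle_x-\langle V\rangle_x^2\big]+m\Var'\langle V\rangle_x\leq\E'\langle V^2\rangle_x .
$$
By Cauchy--Schwarz, $V^2\leq4\beta^4\ell\int_D\int_\TT\kappa_1^2$. So \eqref{eq:l2} bounds this derivative by $Cp^{-3}\|\kappa_1\|_2^2$. The second term in \eqref{eq:P} contributes at most $-\frac{\beta^2}{2}p^{-2}\|\kappa_1\|_2^2$. Hence $\cP$ is concave in $\kappa$, which proves \eqref{eq:clmax}.
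\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
By \eqref{eq:phi}, we have $\partial_m^2\varphi=\beta_c^2m^{-3}+O(p^{-1})>0$ and $\partial_\beta\partial_m\varphi=\beta+O(p^{-1})>0$, and $\partial_m\varphi<0$ at $m=K^{-1}$. So the minimizer is unique and larger than $K^{-1}$. It is smaller than one exactly if $\partial_m\varphi>0$ at $m=1$, that is, if $\beta>\beta_p(\Gamma)=(\beta_c^2+\Gamma^2/p)^{1/2}+O(p^{-2})$. Minimizing \eqref{eq:phi} gives \eqref{eq:expCL}. By the implicit function theorem, $\Phi_p^{\CL}$ is $C^1$ and is analytic on both sides of the threshold. There $\partial_\beta^2\Phi_p^{\CL}$ jumps by $-(\partial_\beta\partial_m\varphi)^2/\partial_m^2\varphi=-1+O(p^{-1})$.

Finally, $\partial_\Gamma\Phi_p^{\CL}=O(p^{-1})$ by \eqref{eq:phi}. By Lemma~\ref{lem:par}, $\Phi_p^{\PAR}-\Phi_p^{\CL}$ then has the $\Gamma$-derivative $\beta\tanh b+O(p^{-1})>0$, and its value at $\Gamma_c(\beta)$ is $O(p^{-1})$. The remaining assertions follow.
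\end{proof}

\subsection{Lower bound}

Both lower bounds use the following form of an argument of Talagrand \cite[Sec.~2.2]{Tal03}.

\begin{lemma}\label{lem:second}
Let $g$ be a standard Gaussian vector, $Y(\omega)=g\cdot\mathsf{a}(\omega)$ with $\mathsf a$ bounded, and $\mathsf{C}(\omega,\omega'):=\mathsf a(\omega)\cdot\mathsf a(\omega')$. Let $\rho$ be a probability measure with $\int e^{2|\mathsf{C}|}d\rho\,d\rho\leq M$, and $W:=\int e^{Y-\frac12\Var Y}d\rho$. Then $\PP(\ln W\leq-u)\leq M'e^{-u^2/M'}$ for all $u\geq0$, where $M'$ depends only on $M$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the Gibbs average of two replicas. We have $\E W=1$ and $\E W^2\leq\E[W^2\langle e^{|\mathsf C|}\rangle]\leq M$. By the Paley--Zygmund and Markov inequalities, the set $A$ on which $W\geq\frac12$ and $W^2\langle e^{|\mathsf C|}\rangle\leq8M^2$ has probability at least $1/(8M)$. On $A$, $|\nabla\ln W|^2=\langle\mathsf C\rangle\leq\ln(32M^2)$. Since $\ln W$ is convex in $g$,
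$$
\ln W(g)\geq-\ln2-\sqrt{\ln(32M^2)}\,\operatorname{dist}(g,A).
$$
The claim follows from the Gaussian concentration bound $\PP(\operatorname{dist}(g,A)\geq r)\leq e^{-r^2/4}/\PP(A)$.
\end{proof}

\begin{lemma}\label{lem:lbpar}
For every $\delta>0$, with high probability $\Phi_N\geq\Phi_p^{\PAR}-\delta$.
\end{lemma}

\begin{proof}
Let $Q=Q^{\PAR}$, and let $\rho$ be $\mu_Q^N$ conditioned on $\|Q_\omega-Q\|_2^2\leq2/N$. This event has probability at least $\frac12$. On it, Taylor's formula gives $Nv(Q_\omega)=N\iint(\xi'(Q)Q_\omega-\theta(Q))+O(p^2)$. Hence $Z_N\geq c_pe^{N\cP(Q,0,1)}W$, with $W$ as in Lemma~\ref{lem:second} for $Y=X$.

Write $R=R_{\omega,\omega'}$. For large $N$, Cauchy--Schwarz and $v(Q)\leq C/p$ give
$$
2|\mathsf C|\leq2N\beta^2\min\{C/p,\|R\|_p^p\}\leq2N\beta^2(C/p)^{1-2/p}\|R\|_p^2\leq N\|R\|_p^2/4 .
$$
Under $\mu_Q^N\otimes\mu_Q^N$, each $NR(t,t')$ is a sum of $N$ independent fair signs, so $e^{NR(t,t')^2/4}$ has mean at most $\sqrt2$. The function $r\mapsto\exp\max\{p/2,Nr^{2/p}/4\}$ is convex on $[0,\infty)$. By Jensen's inequality on $\TT^2$, the mean of $e^{N\|R\|_p^2/4}$ is at most $e^{p/2}+\sqrt2$. So Lemma~\ref{lem:second} applies with $M$ independent of $N$.
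\end{proof}

For the classical branch we compare with a scalar spin glass. Let $\pi$ be a finite measure on $[-1,1]$, put $X^0(s):=-\beta U(s)$ for $s\in[-1,1]^N$, and define
$$
Z^0_N(\pi):=\int e^{X^0(s)-\frac12\Var X^0(s)}\pi^N(ds).
$$
Let $y(u):=\beta^2\xi'(u)$. Let $\zeta$ be the distribution function of a finitely supported probability measure on $[0,\bar u]$, where $\bar u\geq1$. Define $\Psi_\zeta$ by
$$
\partial_u\Psi_\zeta=-\frac{y'}{2}\big(\partial_x^2\Psi_\zeta+\zeta\,(\partial_x\Psi_\zeta)^2\big),\qquad\Psi_\zeta(\bar u,x)=\ln\int e^{xs-y(\bar u)s^2/2}\pi(ds),
$$
and set $\cP^0_\pi(\zeta):=\Psi_\zeta(0,0)+\frac12\int_0^{\bar u}uy'(u)(1-\zeta(u))du$. This does not depend on the choice of $\bar u$. We use the Parisi formula in the following form.

\begin{proposition}[{\cite[Thm.~1.1]{CM}, see also \cite{MP}}]\label{prop:parisi}
For every integer $p\geq2$,
$$
\lim_{N\to\infty}N^{-1}\E\ln Z_N^0(\pi)=\inf_\zeta\cP^0_\pi(\zeta),
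$$
where $\zeta$ ranges over the finitely supported probability measures on $[0,\infty)$.
\end{proposition}

This is the scalar case of the cited theorem, which only requires $\xi$ to be convex on $[0,\infty)$. The Hopf--Lax form given there turns into the above under the substitution $q'=\frac{\beta^2}{2}\xi'(u)$. By Gaussian concentration, the convergence also holds in probability.

For the rest of this subsection, $m$ is the minimizer of $\varphi$ and $(Q,q)=(Q_m,q_m)$. Let $\nu_*:=\exp(\frac{\beta^2}{2}\iint\xi'(Q)\tau\otimes\tau)\,\nu$, and let $\pi$ be its image under $\tau\mapsto\bar\tau$. Let $\zeta_*$ equal $m$ on $[0,q)$ and $1$ on $[q,\infty)$, and write $\Psi=\Psi_{\zeta_*}$. The Cole--Hopf transformation gives $\Psi(q,\cdot)=\ln\Xi$ and
\begin{equation}\label{eq:P0}
\cP^0_\pi(\zeta_*)=\Phi_p^{\CL}+\frac{\beta^2}{2}\iint\theta(Q).
\end{equation}

\begin{lemma}\label{lem:1rsb}
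The functional $\cP^0_\pi$ is minimized by $\zeta_*$.
\end{lemma}

\begin{proof}
We first derive the usual optimality criterion \cite{AC,JT}. With a Brownian motion $\mathsf B$, let
$$
dx_u=\zeta_*y'\alpha_u\,du+\sqrt{y'}\,d\mathsf B_u,\qquad x_0=0,\qquad\alpha_u:=\partial_x\Psi(u,x_u),\qquad\gamma(u):=\E\alpha_u^2 .
$$
Then $\alpha$ is a martingale with $\alpha_0=0$ and $|\alpha|\leq1$, and $\gamma'=y'\,\E(\partial_x^2\Psi)^2$. Moreover $0\leq\partial_x^2\Psi\leq1-(\partial_x\Psi)^2$. For $u\geq q$ this is a bound on the variance of a spin in $[-1,1]$, and it is preserved by the Cole--Hopf step because $m\leq1$. For any $\zeta$, It\^o's formula gives
$$
\Psi_\zeta(0,0)\geq\E\Big[\Psi\Big(\bar u,\int\zeta y'\alpha\,du+\int\sqrt{y'}\,d\mathsf B\Big)-\frac12\int\zeta y'\alpha^2du\Big],
$$
with equality for $\zeta=\zeta_*$. We bound the convex function $\Psi(\bar u,\cdot)$ from below by its tangent at $x_{\bar u}$ and use the martingale property. With $F(u):=\frac12\int_0^uy'(r)(\gamma(r)-r)dr$, this yields
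$$
\cP^0_\pi(\zeta)-\cP^0_\pi(\zeta_*)\geq\int(\zeta-\zeta_*)F'\,du=(1-m)F(q)-\int F\,d\zeta .
$$
By Girsanov's theorem, $x_q$ has the law defining $\E'$. So $\gamma(q)=q$ by \eqref{eq:SC}. Stationarity and It\^o's formula give
$$
\partial_m\varphi=\frac1m\big(\E\Psi(q,x_q)-\Psi(0,0)\big)-\frac{\beta^2}{2}\theta(q)=F(q).
$$
As $m>K^{-1}$ minimizes $\varphi$, we have $F(q)\leq0$ and $(1-m)F(q)=0$. It remains to show $F\leq0$. We distinguish three ranges.

Define $u_0$ by $y(u_0)=\frac12$. For large $p$, $u_0\geq\frac12$. For $u\leq u_0$ we have $\gamma(u)\leq y(u)\leq u$, and hence $F(u)\leq0$.

For $u_0\leq u\leq1-L/p$, the bound $\gamma\leq\min\{y,1\}$ gives
$$
2F(u)=\beta^2h(u)-\int_0^uy'(1-\gamma)\,dr\leq K^2(1+L)e^{-L/2}-\tfrac38 .
$$
We fix $L=L(K)$ so that this is negative.

Now let $1-L/p\leq u\leq1$, so that $y(u)\geq cp$. On $[0,q]$, the law of $(x_u)$ has a density proportional to $\cosh(mx_q)J(x_q)$ relative to the process without drift. Here $\frac12\leq J\leq C$, because $k=O(1)$. This law is thus at most $C$ times the law of $\pm(my(u)+\mathsf B_{y(u)})$ with a fair sign. On $[q,1]$, the total drift and variance are at most $y(1)-y(q)=O(1)$. Hence, except with probability $Ce^{-cp}$, $x_u$ and $x_1$ have the same sign and $|x_1|\geq cp$. In that case \eqref{eq:mom} gives $1-\sgn(x_u)\alpha_1\leq Cp^{-2}$, since $\Psi(1,\cdot)$ is $\ln\Xi$ with $q$ replaced by $1$. The martingale property now yields
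$$
\E(1-|\alpha_u|)^2\leq\E\big(1-\sgn(x_u)\alpha_1\big)^2\leq Cp^{-4}.
$$
It follows that $\gamma'(u)\leq4K^2p^2\,\E(1-|\alpha_u|)^2<1$. Since $\gamma(q)=q$ and $\gamma\leq1$, $F$ increases on $[1-L/p,q]$ and decreases on $[q,\infty)$. So $F\leq F(q)\leq0$ there.
\end{proof}

The next proof shows that the fluctuations of the paths around their means are at high temperature, even in the glass phase. The means are selected by the disorder, so we need a lower tail which beats every exponential. A similar use of uniform concentration is made in Subag's approach to TAP free energies \cite{Sub}.

\begin{lemma}\label{lem:lbcl}
For every $\delta>0$, with high probability $\Phi_N\geq\Phi_p^{\CL}-\delta$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:tangent} to $\Var X=N\beta^2v(Q_\omega)$ gives
\begin{equation}\label{eq:lin}
Z_N\geq\exp\Big(-\frac{N\beta^2}{2}\iint\theta(Q)\Big)\int e^{X-\frac12\Var X}d\nu_*^N .
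\end{equation}
Call $s\in[-1,1]^N$ good if $\chi(s):=N^{-1}\sum_j(1-s_j^2)^2\leq\chi_0:=(2\beta p)^{-2}$.

\emph{Step 1: Good points carry the scalar free energy.} Let $\pi_\lambda:=e^{\lambda(1-s^2)^2}\pi$ with $\lambda>0$. The part of $Z_N^0(\pi)$ coming from the other points is at most $e^{-N\lambda\chi_0}Z_N^0(\pi_\lambda)$. By Lemma~\ref{lem:cl},
$$
\frac{d}{d\lambda}\cP^0_{\pi_\lambda}(\zeta_*)\Big|_{\lambda=0}=\E'\big\langle(1-\bar\tau^2)^2\big\rangle_x\leq Cp^{-3}<\chi_0 .
$$
For small $\lambda$, Proposition~\ref{prop:parisi} and Lemma~\ref{lem:1rsb} thus show that this part is exponentially smaller than $Z_N^0(\pi)$. So with high probability the good points contribute at least $\exp(N(\cP_\pi^0(\zeta_*)-\delta/2))$.

\emph{Step 2: Fluctuations around a good point.} Condition $\nu_*^N$ on $\bar\omega_j=s_j$ for all $j$, with $s$ good. The conditional laws can be chosen rotation invariant. Then the $\tilde\omega_j:=\omega_j-s_j$ are independent and centered in $L^2(\TT)$, with $\int\tilde\omega_j=0$ and $\|\tilde\omega_j\|_2^2=1-s_j^2$. Let $e_\omega:=N^{-1}\sum_js_j\tilde\omega_j$. The event $\|e_\omega\|_2^2\leq2/N$ has conditional probability at least $\frac12$. Let $\rho_s$ be the law obtained by conditioning on it as well. We have
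$$
R_{\omega,\omega'}(t,t')=\frac{|s|^2}{N}+e_\omega(t)+e_{\omega'}(t')+\Delta(t,t'),\qquad\Delta:=\frac1N\sum_j\tilde\omega_j\otimes\tilde\omega_j' .
$$
The last three terms are orthogonal in $L^2(\TT^2)$ and have integral zero. Put $Y(\omega):=X(\omega)-X^0(s)$. We expand $\xi$ around $|s|^2/N$ and use $|\xi''|\leq p^2$. The linear terms vanish, and $\rho_s$-almost surely
$$
|\Cov(Y(\omega),X^0(s))|\leq\beta^2p^2,\qquad|\Cov(Y(\omega),Y(\omega'))|\leq4\beta^2p^2+\tfrac12N\beta^2p^2\|\Delta\|_2^2 .
$$
Before the second conditioning, $\Delta$ is a sum of independent centered vectors in a Hilbert space, with norms $(1-s_j^2)/N$. The Hoeffding inequality in Hilbert space \cite{Pin} bounds the probability of $\|\Delta\|_2\geq r$ by $2e^{-Nr^2/(2\chi(s))}$. As $\chi(s)\leq\chi_0$, the mean of $\exp(N\beta^2p^2\|\Delta\|_2^2)$ is at most $3$. So Lemma~\ref{lem:second} applies to $W(s):=\int e^{Y-\frac12\Var Y}d\rho_s$ and gives, uniformly in good $s$,
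\begin{equation}\label{eq:super}
\PP\big(\ln W(s)\leq-N^{3/4}\big)\leq C_p\,e^{-c_pN^{3/2}} .
\end{equation}

\emph{Step 3: Conclusion.} By the first covariance bound, the integral in \eqref{eq:lin} is at least
$$
c_p\int_{\text{good}}e^{X^0(s)-\frac12\Var X^0(s)}\,W(s)\,\pi^N(ds).
$$
By Cauchy--Schwarz and \eqref{eq:super}, the good points with $\ln W(s)\leq-N^{3/4}$ contribute at most $C_p^Ne^{-c_pN^{3/2}/2}$ to $\E Z_N^0(\pi)$. They may therefore be discarded in Step 1. The claim follows from \eqref{eq:lin} and \eqref{eq:P0}.
\end{proof}

\subsection{Upper bound}

With high probability $\min U\geq-\beta_cN$, by the union bound and the Gaussian tail estimate. On this event, for every measurable $\mathsf m:\TT\to[0,1]$,
\begin{equation}\label{eq:trunc}
X(\omega)\leq N\beta\beta_c\int(1-\mathsf m)-\beta\int\mathsf m(t)U(\omega(t))\,dt .
\end{equation}
The resulting first-moment bound is governed by
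$$
\cT(\mu):=-I(\mu)+\inf_{\mathsf m}\Big[\beta\beta_c\int(1-\mathsf m)+\frac{\beta^2}{2}\iint(\mathsf m\otimes\mathsf m)\,\xi(Q_\mu)\Big]\leq\cA(\mu).
$$
The following lemma shows that only the neighborhoods of the two branches can compete with $\Phi_\infty$.

\begin{lemma}\label{lem:dich}
Let $\epsilon,\eta>0$. For all $p\geq p(K,\epsilon,\eta)$, every $\mu$ with $\cT(\mu)\geq\Phi_\infty$ satisfies $v(Q_\mu)\leq\epsilon$ or $Q_\mu\geq1-\eta/p$ everywhere.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\mu_i$ with $p_i\to\infty$ and $(\beta_i,\Gamma_i)\to(\beta,\Gamma)$.

\emph{Step 1: The limit is classical.} We have $I(\mu_i)\leq K^2/2$ and $\nu_{b_i}\leq\nu_{K^2}$. So the densities $d\mu_i/d\nu_{K^2}$ are uniformly integrable. Along a subsequence they converge weakly in $L^1$ to the density of a probability measure $\mu$, and $I(\mu)\leq\liminf I(\mu_i)$. The kernels $Q_{\mu_i}$ converge pointwise to $Q_\mu$, which is continuous.

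The condition $|Q_\mu(t,t')|=1$ is an equivalence relation on $\TT$ with closed classes. Let $S$ be the union of the countably many classes of positive measure. Then $Q_{\mu_i}^{p_i}\to0$ almost everywhere outside $S\times S$. In particular, $|S|^2\geq\epsilon$.

We claim that $\mu$-almost no path jumps in $S$. On a countable dense subset of the class of $t_0$, almost surely $\tau(t)=Q_\mu(t,t_0)\tau(t_0)$. The right side is continuous in $t$, so $\tau$ cannot jump at a two-sided accumulation point of the class. The remaining points of $S$ are countable and almost surely carry no jump. This proves the claim.

The paths without jumps in $S$ have $\nu$-mass $\cosh(b(1-|S|))$, which bounds $e^{-I(\mu)}$ from above. Choosing $\mathsf m=\min\{1,\beta_c/(\beta|S|)\}$ on $S$ and $\mathsf m=1$ elsewhere, we obtain
$$
\Phi_\infty(\beta,\Gamma)\leq\ln\cosh\big(b(1-|S|)\big)+\Phi^{\REM}(\beta|S|).
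$$
The right side is strictly convex in $|S|\in[0,1]$, and the larger of its two boundary values is $\Phi_\infty$. Hence $|S|=1$. So $\mu$ is carried by the constant paths, $I(\mu)\geq0$, and $Q_{\mu_i}\to1$ uniformly.

Put $\delta_i:=1-v(Q_{\mu_i})$ and $c_0:=1/(2K^2)$. The constant choice $\mathsf m=\min\{1,\beta_c/\beta_i\}$ and $\cT(\mu_i)\geq\Phi^{\REM}(\beta_i)$ give
\begin{equation}\label{eq:delta}
c_0\delta_i\leq-I(\mu_i).
\end{equation}
In particular $\delta_i\to0$.

\emph{Step 2: A uniform bound.} We take $i$ large and drop the index. Then $Q_\mu\geq0$. After a rotation we may assume $\int(1-Q_\mu(0,t)^p)dt\leq\delta$. Let $r(t):=\mu(\tau(t)\neq\tau(0))$, so that $1-Q_\mu(0,t)^p\geq\frac12\min\{1,pr(t)\}$. Define
$$
B:=\{t:r(t)>1/p\},\qquad G(\tau):=p\,\big|\{t\notin B:\tau(t)\neq\tau(0)\}\big| .
$$
Then $|B|\leq2\delta$ and $\mu(G)\leq2\delta$. Let $\lambda:=c_0/4$ and $\mathsf w(u,u'):=e^{-\lambda p|[u,u']\setminus B|}$ for $0<u<u'<1$. Integrating $\mathsf w$ over one endpoint outside $B$ gives at most $1/(\lambda p)$. The set $\{\tau\neq\tau(0)\}$ consists of $n/2$ disjoint intervals, and $e^{-\lambda G}$ is the product of their weights $\mathsf w$. Therefore
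\begin{equation}\label{eq:gas}
\ln\nu(e^{-\lambda G})\leq b^2\iint_{u<u'}\mathsf w\leq b^2\Big(|B|^2+\frac{2}{\lambda p}\Big).
\end{equation}
The entropy inequality for $-\lambda G$ and \eqref{eq:delta} give $c_0\delta\leq c_0\delta/2+C(\delta^2+1/p)$. As $\delta\to0$, we conclude that $\delta\leq C/p$.

Now fix $t$. If $\tau(t)\neq\tau(0)$, one of the intervals contains $t$. Hence
$$
\nu\big(1[\tau(t)\neq\tau(0)]\,e^{-\lambda G}\big)\leq C\iint_{u\leq t<u'}\mathsf w\leq C\Big(|B|+\frac1{\lambda p}\Big)^2\leq\frac{C}{p^2}.
$$
We apply the entropy inequality to $-\lambda G+(\ln p)\,1[\tau(t)\neq\tau(0)]$. With $I(\mu)\leq0$ and \eqref{eq:gas}, it gives
$$
r(t)\ln p\leq\lambda\mu(G)+\ln\big(e^{C/p}+C/p\big)\leq C/p .
$$
Thus $1-Q_\mu(t,t')\leq2r(t)+2r(t')\leq C/(p\ln p)$. This is smaller than $\eta/p$ for large $p$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:up}
For every $\delta>0$, with high probability $\Phi_N\leq\Phi_p+\delta$.
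\end{corollary}

\begin{proof}
By \eqref{eq:expPAR} and \eqref{eq:expCL}, $\Phi_p\geq\Phi_\infty>0$ for large $p$. By Sanov's theorem and the contraction principle \cite{DZ}, $Q_\omega$ satisfies the large deviation upper bound under $\nu^N$ in $L^2(\TT^2)$. The rate function $I(Q):=\min\{I(\mu):Q_\mu=Q\}$ has compact level sets.

Let $Z_N(\cB)$ be the path integral restricted to $Q_\omega\in\cB$. If $\cB$ is closed and disjoint from $\{I\leq\beta^2/2\}$, then $\E Z_N(\cB)\leq e^{o(N)}$. By compactness, it suffices to find for each $Q$ with $I(Q)<\infty$ an open ball $\cB$ around $Q$ such that $Z_N(\cB)\leq e^{N(\Phi_p+\delta/2)}$ with high probability. Pick $\mu$ with $Q_\mu=Q$ and $I(\mu)=I(Q)$.

If $\cT(\mu)\leq\Phi_p$, we use \eqref{eq:trunc} with a nearly optimal $\mathsf m$ and take the Gaussian expectation. Since $I$ is lower semicontinuous, Markov's inequality gives the claim for a small ball.

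If $\cT(\mu)>\Phi_p$, then $v(Q)>\epsilon$ by \eqref{eq:parmax}. So $Q\geq1-\eta/p$ by Lemma~\ref{lem:dich}. We apply Guerra's interpolation to a fractional moment, as in \cite{Gue,Tal07}. Let $m$ minimize $\varphi$, let $q=q_m$ and $y=\beta^2\xi'(q)$, and let $z_j$ be independent standard normal variables. For $u\in[0,1]$, set
$$
Z_{N,u}:=\int_{Q_\omega\in\cB}\exp\Big(\sqrt uX+\sqrt{(1-u)y}\sum_jz_j\bar\omega_j+\frac{(1-u)N}{2}\Big(\beta^2v(Q_\omega)-y\iint Q_\omega\Big)\Big)d\nu^N .
$$
In Gaussian integration by parts, the self-overlap terms cancel. Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the Gibbs average of two replicas, followed by the disorder average with weight proportional to $Z_{N,u}^m$. By \eqref{eq:tangent},
$$
\frac{d}{du}\frac{\ln\E Z_{N,u}^m}{Nm}=-\frac{(1-m)\beta^2}{2}\Big\langle\!\!\Big\langle\iint\big(\xi(R)-\xi'(q)R\big)\Big\rangle\!\!\Big\rangle\leq\frac{(1-m)\beta^2}{2}\theta(q).
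$$
If $\cB$ has radius $r$, then $v(Q_\omega)\leq\iint(\xi'(Q)Q_\omega-\theta(Q))+p^2r^2/2$ on $\cB$. At $u=0$ we insert this bound and drop the restriction to $\cB$. The integral then factorizes, and \eqref{eq:clmax} gives
$$
\frac{\ln\E Z_N(\cB)^m}{Nm}\leq\cP(Q,q_m,m)+\frac{\beta^2p^2r^2}{4}\leq\Phi_p^{\CL}+\frac{\beta^2p^2r^2}{4}.
$$
For small $r$, Markov's inequality completes the proof.
\end{proof}

\section{Low and high temperatures}

We prove the three parts of Theorem~\ref{thm:ends} in turn. By Gaussian concentration, $f_N-\E f_N\to0$ almost surely, also at $\beta=\infty$.

\begin{proof}[Proof of item 1]
Let $\varepsilon>0$ be small and $\mathcal L:=\{\sigma:U(\sigma)\leq-\varepsilon N\}$. For large $p$, the restriction of $T$ to $\mathcal L$ almost surely satisfies $\|T_{\mathcal L}\|\leq\varepsilon N$ for all large $N$. This estimate is due to \cite{KMW}, and we include a short proof.

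Choose $r<\min\{\frac14,\varepsilon^2/9\}$ such that Hamming balls of radius $rN$ have at most $e^{\varepsilon^2N/8}$ points, and choose an integer $k>8\varepsilon^{-2}\ln2$. Suppose that a connected component of $\mathcal L$ leaves the ball of radius $rN$ around one of its points. Then it contains points $\sigma^1,\dots,\sigma^k$ at distances $i\lfloor rN/k\rfloor$, $i=1,\dots,k$, from the center. Their mutual overlaps lie in $[0,1-r/k]$, so $\Var\sum_iU(\sigma^i)\leq2kN$ for large $p$. The union bound gives the probability $2^Ne^{k\varepsilon^2N/8}e^{-k\varepsilon^2N/4}$, which is summable. Thus all components lie in balls of radius $rN$, on which $\|T\|\leq2\sqrt rN+o(N)$ by \cite{FT}. This proves the estimate. Another union bound gives $\max_{j,\sigma}|U(F_j\sigma)-U(\sigma)|\leq4\sqrt{pN}$ for all large $N$, since these differences have variance at most $4p$.

We now use IMS localization. Let $H_1$ and $H_2$ be the restrictions of $H$ to $\mathcal L$ and to $\{U\geq-2\varepsilon N\}$. Pick Lipschitz functions $\chi_1,\chi_2$ of $U/N$ which are supported in these sets and satisfy $\chi_1^2+\chi_2^2=1$. The matrix elements of $H-\sum_i\chi_iH\chi_i$ are $\frac\Gamma2T(\sigma,\sigma')\sum_i(\chi_i(\sigma)-\chi_i(\sigma'))^2$, so its norm is bounded in $N$. The operator $\sum_i\chi_iH\chi_i$ is a compression of $H_1\oplus H_2$, and each $H_i$ is a compression of $H$. Fix a typical realization. By the min-max principle, along a further subsequence,
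$$
f=\max\{f_1,f_2\},
$$
where the convex function $f_i$ is the limit of the analogue of $f_N$ for $H_i$, with the same factor $2^{-N}$.

Put $f^{\PAR}:=\beta^{-1}\ln\cosh(\beta\Gamma)$ and $f^{\REM}:=\Phi^{\REM}(\beta)/\beta\geq1/(2K)$, with the limiting values at $\beta=\infty$. The function $f_1$ is $\varepsilon$-Lipschitz. As in \cite{MW20}, domain monotonicity gives $f_2\leq f^{\PAR}+2\varepsilon$, and the variational principle gives $f\geq f^{\PAR}$. At $\Gamma=0$, $f$ tends to $f^{\REM}$ as $p\to\infty$ \cite[Prop.~1.1]{KMW}. The convergence is uniform in $\beta\geq K^{-1}$, because $f_N$ increases in $\beta$ and is within $\beta^{-1}\ln2$ of its value at $\beta=\infty$. So for large $p$ we have $|f(0)-f^{\REM}|\leq\varepsilon$ and $f_1(0)>f_2(0)$.

Let $\Gamma_*$ be the first point where $f_1=f_2$. It exists because $f\geq f^{\PAR}$. At this point $f^{\PAR}\leq f_1=f_2\leq f^{\PAR}+2\varepsilon$, which forces $\Gamma_*=\Gamma_c(\beta)+O(\varepsilon)$. The left derivative of $f$ at $\Gamma_*$ is at most $\varepsilon$. By convexity of $f_2$, the right derivative is at least
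$$
\frac{f_2(\Gamma_*)-f_2(\Gamma_*-\sqrt\varepsilon)}{\sqrt\varepsilon}\geq\tanh\big(\beta(\Gamma_*-\sqrt\varepsilon)\big)-2\sqrt\varepsilon=\tanh(\beta\Gamma_*)-O(\sqrt\varepsilon).
$$
All errors are uniform in $\beta\geq K^{-1}$, so the claim follows for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of item 2]
In this proof $f_N$ refers to $\beta=\infty$. If $\Gamma<\beta_c$, fix $\beta>\beta_c$ with $\Gamma<\min\{\Gamma_c(\beta),\Gamma_c(2\beta)\}$. The claim follows from Theorems~\ref{thm:main} and~\ref{thm:phase} and
$$
\beta^{-1}\big(\Phi_N(2\beta,\Gamma)-\Phi_N(\beta,\Gamma)\big)\leq f_N(\Gamma)\leq\beta^{-1}\big(\Phi_N(\beta,\Gamma)+\ln2\big).
$$

For the upper bound in the other case, we show that with $\Gamma':=\Gamma\tanh b+\beta^{-1}$,
\begin{equation}\label{eq:cool}
f_N(\Gamma')-\Gamma'\leq\beta^{-1}\big(\Phi_N(\beta,\Gamma)-\ln\cosh b\big).
\end{equation}
Let $\psi\geq0$ be the normalized ground state of $\Gamma'T+U$. Let $\varrho_0:=e^{-bT}/\tr e^{-bT}$, and let $\varrho:=2^N\psi\varrho_0\psi$, where $\psi$ acts by multiplication. Then $\varrho$ is a density matrix with $\tr\varrho U=\langle U\rangle_\psi$ and $\tr\varrho T=\tanh(b)\langle T\rangle_\psi$. It has the same spectrum as $\varrho':=\sum_\sigma\psi(\sigma)^2|\phi_\sigma\rangle\langle\phi_\sigma|$, where the $\phi_\sigma:=(2^N\varrho_0)^{1/2}\delta_\sigma$ are unit vectors whose uniform mixture is $\varrho_0$.

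Functions of $T$ have a constant diagonal. So the entropy of $\varrho'$ relative to $\varrho_0$ equals the difference $S(\varrho_0)-S(\varrho)$ of von Neumann entropies. Monotonicity of relative entropy and Gross's logarithmic Sobolev inequality on the cube \cite{Gro} give
$$
S(\varrho_0)-S(\varrho)\leq\sum_\sigma\psi(\sigma)^2\ln\big(2^N\psi(\sigma)^2\big)\leq N+\langle T\rangle_\psi .
$$
Since $S(\varrho_0)=N(\ln(2\cosh b)-b\tanh b)$, inserting $\varrho$ into the Gibbs variational principle proves \eqref{eq:cool}. Given $\Gamma'>\beta_c$ and a large $\beta$, the corresponding $\Gamma$ exceeds $\beta_c\geq\Gamma_c(\beta)$. So \eqref{eq:expPAR} yields
$$
f(\Gamma')\leq\Gamma'+\frac{1}{2p(\Gamma'-\beta^{-1})}+O_\beta(p^{-2}).
$$
As $\beta$ is arbitrarily large, this is the desired upper bound.

For the lower bound we use the trial state $\psi\propto e^{-\lambda U/2}$ with $0<\lambda<\frac12$. Let $F_0$ be the identity and $A_j:=2^{-N}\sum_\sigma e^{-\lambda(U(\sigma)+U(F_j\sigma))/2}$. Then $-\langle T\rangle_\psi=\sum_{j\geq1}A_j/A_0$, and $\E A_j/\E A_0\to e^{-\lambda^2p/2}$ for $j\geq1$. If $R$ is the mean of $N$ independent fair signs, then
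$$
\E A_j^2/(\E A_j)^2\leq\E\exp\big(\lambda^2N\min\{1,|R|+2/N\}^p\big).
$$
For $p\geq3$ the right side tends to $1$, because the integrand tends to $1$ in probability and is bounded by the uniformly integrable function $C_pe^{NR^2/4}$. So $A_j/\E A_j\to1$ in $L^2$, uniformly in $j$. In particular $N^{-1}\ln A_0\to\lambda^2/2$, and convexity in $\lambda$ gives $\langle U\rangle_\psi/N\to-\lambda$ in probability. Hence $f(\Gamma)\geq\lambda+\Gamma e^{-\lambda^2p/2}$. At $\lambda=1/(p\Gamma)$ this is at least $\Gamma+1/(2p\Gamma)$.
\end{proof}

\begin{proof}[Proof of item 3]
On $\{|Q|\leq1\}$, the map $\cM$ from the proof of Lemma~\ref{lem:par} is a contraction in the supremum norm, with ratio at most $\beta^2p^2/2\leq\frac18$. Its unique fixed point $Q$ is analytic in $\Gamma>0$. Every maximizer of $\cA$ is of the form $\mu_Q$ for a fixed point, so $\max\cA=\cP(Q,0,1)$. By Varadhan's lemma this is the limit of $N^{-1}\ln\E Z_N$, which gives the upper bound. The proof of Lemma~\ref{lem:lbpar} gives the lower bound, because now $2|\mathsf C|\leq2N\beta^2\|R\|_p^p\leq N\|R\|_p^2/4$.
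\end{proof}

\end{document}
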